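\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}

\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{mcor}[mtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{claim}[definition]{Claim}
\numberwithin{equation}{section}

\begin{document}

\title[An explicit non-K\"ahler expander with a flat K\"ahler cone]{An explicit non-K\"ahler expanding Ricci soliton asymptotic to a flat K\"ahler cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bamler, Chen, and Conlon proved that a four-dimensional expanding gradient Ricci soliton can be asymptotic to a K\"ahler cone without being K\"ahler. We give an elementary proof by writing down an example. It is the quotient of the Feldman--Ilmanen--Knopf expander on $\mathcal{O}(-4)$ by a free antiholomorphic involution, and its tangent cone at infinity is the flat $D_{4}$ singularity.
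\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
An \emph{expanding gradient Ricci soliton}, or \emph{expander}, is a complete Riemannian manifold $(M,\,g)$ together with a smooth function $f$ such that
\begin{equation}\label{soliton}
\Ric_{g}+\tfrac{1}{2}g=\nabla^{2}f.
\end{equation}
We call it \emph{non-K\"ahler} if there is no complex structure on $M$, of either orientation, for which $g$ is K\"ahler. An asymptotically conical (AC) expander generates a self-similar Ricci flow that starts from its tangent cone at infinity. It is therefore natural to ask which structures on the cone are passed on to the soliton.

For shrinking solitons, Kotschwar \cite{Kot} showed that a K\"ahler tangent cone forces the soliton to be K\"ahler near infinity. Bamler--Chen--Conlon \cite{BCC} showed that a K\"ahler tangent cone does not force an expander to be K\"ahler. They obtain their example by perturbing a K\"ahler expander from \cite{CD}, using the deformation theory of \cite{BC} and a linear stability theorem of Naff--Ozuch. They then exclude every complex structure by means of the structure theory of \cite{CDS} and the classification of Sasaki three-manifolds. The purpose of this note is to prove their theorem without any of these tools.

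\subsection{Result}
An expander has \emph{quadratic curvature decay with derivatives} if, for a fixed point $o\in M$ and every $k\geq0$, the function $d_{g}(o,\,\cdot)^{2+k}|\nabla^{k}\Rm_{g}|_{g}$ is bounded. The following is \cite[Theorem A]{BCC}.

\begin{mtheorem}\label{main}
In real dimension four, there is a complete, one-ended, non-K\"ahler expanding gradient Ricci soliton that has quadratic curvature decay with derivatives and is AC to a K\"ahler cone.
\end{mtheorem}

We find one example for each even integer $p\geq4$. The manifold is a plane bundle over $\mathbb{RP}^{2}$, and the cone is the flat cone $C_{0}=\C^{2}/\Gamma_{p}$, where $\Gamma_{p}\subset SU(2)$ is the binary dihedral group of order $2p$. When $p=4$, this is the quaternion group, and off the zero section the soliton is
$$g=\frac{dr^{2}}{V}+r^{2}\left(V\sigma_{1}^{2}+\sigma_{2}^{2}+\sigma_{3}^{2}\right),\qquad V=1-\frac{64}{r^{4}}\,e^{2-r^{2}/4},\qquad f=\frac{r^{2}}{4},\qquad r>\sqrt{8},$$
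with $\sigma_{1},\,\sigma_{2},\,\sigma_{3}$ an invariant orthonormal coframe of the unit three-sphere. The examples also give the consequence that is drawn in \cite{BCC}.

\begin{mcor}\label{cor}
The K\"ahler cone $C_{0}$ is the tangent cone of a smooth AC expander. No smooth AC expander that is K\"ahler has a tangent cone isometric to $C_{0}$.
\end{mcor}

The proof of Theorem \ref{main} runs as follows. Feldman--Ilmanen--Knopf \cite{FIK} found a K\"ahler expander on $\mathcal{O}(-p)\to\mathbb{P}^{1}$ that is asymptotic to the flat cone $\C^{2}/\Z_{p}$. When $p$ is even, the map $(z_{1},\,z_{2})\mapsto(-\bar{z}_{2},\,\bar{z}_{1})$ induces a free isometric involution of this soliton. The map is \emph{holomorphic} in the coordinates $(z_{1},\,\bar{z}_{2})$, so the quotient still has a K\"ahler cone. But the critical set of $f$ in the quotient is a copy of $\mathbb{RP}^{2}$, and on a K\"ahler soliton it would be a complex curve.

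The metric is that of \cite{FIK}; we rederive it so that the proof relies only on textbook K\"ahler geometry. The idea of giving a flat cone a second complex structure by conjugating $z_{2}$ comes from \cite{BCC}. Dividing by a free antiholomorphic involution is a classical device, used by Hitchin \cite{Hit} for Einstein four-manifolds. Law \cite[Appendix A.2]{Law} applies the very involution used here to Appleton's steady solitons on $\mathcal{O}(-p)$. Our contribution is the observation that these ingredients together yield Theorem \ref{main}.

By construction, our examples have K\"ahler double covers. Those of \cite{BCC} are simply connected; that additional feature is not part of Theorem \ref{main}, and we do not recover it. On the other hand, our cones are flat, and we show in Section \ref{local} that their K\"ahler structure does not pass to the soliton even locally.

\section{Preliminaries}

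\subsection{Cones and asymptotically conical expanders}
A \emph{Riemannian cone} is a manifold $C_{0}=\R^{+}\times S$ with metric $g_{0}=dr^{2}+r^{2}g_{S}$, where $(S,\,g_{S})$ is closed and connected. It is a \emph{K\"ahler cone} if it carries a parallel orthogonal complex structure.

\begin{definition}
An expander $(M,\,g,\,f)$ is \emph{AC with tangent cone} $(C_{0},\,g_{0})$ if there are $\varepsilon>0$ and a diffeomorphism $\Phi$ from some region $\{r>r_{0}\}\subset C_{0}$ onto the complement of a compact subset of $M$ such that $|(\nabla^{g_{0}})^{k}(\Phi^{*}g-g_{0})|_{g_{0}}=O(r^{-\varepsilon-k})$ for all $k\geq0$.
\end{definition}

\subsection{$U(2)$-invariant K\"ahler metrics}\label{calabi}
On $\C^{2}\setminus\{0\}$, let $I$ be the standard complex structure, let $r=|z|$, and let $s=\log r^{2}$. Write the round metric of $S^{3}$ as $\eta^{2}+g^{T}$, where $\eta$ is dual to the unit Hopf vector field.

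Let $P(s)$ be a function such that $u:=P'$ and $u'$ are positive, and set $\omega=\frac{i}{2}\p\bar{\p}P$. At the point $(r,\,0)$, we have $\omega=\frac{i}{2}e^{-s}(u'\,dz_{1}\wedge d\bar{z}_{1}+u\,dz_{2}\wedge d\bar{z}_{2})$. By $U(2)$-invariance, $\omega$ is thus a K\"ahler form, with metric and Ricci form
\begin{equation}\label{ansatz}
g=u'\left(\tfrac{1}{4}ds^{2}+\eta^{2}\right)+u\,g^{T},\qquad\rho_{\omega}=-i\p\bar{\p}\log\left(uu'e^{-2s}\right).
\end{equation}
The gradient of $f:=u/4$ is $\p_{s}=\frac{1}{2}r\p_{r}$, which is real holomorphic. Hence $\nabla^{2}f(I\cdot,\,\cdot)=i\p\bar{\p}f$, and \eqref{soliton} reads
$$i\p\bar{\p}\left(2s-\log(uu')+\tfrac{1}{4}P-\tfrac{1}{4}u\right)=0.$$
Suppose that $u'=F(u)$, so that $u''/u'=F'(u)$. Differentiating the expression in brackets with respect to $s$, we see that it is constant, and so \eqref{soliton} holds, whenever
\begin{equation}\label{ode}
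F'(u)+\left(\frac{1}{u}+\frac{1}{4}\right)F(u)=2+\frac{u}{4}.
\end{equation}

\subsection{The line bundle $\mathcal{O}(-p)$}
Let $\Z_{p}$ act on $\C^{2}$ as multiplication by $p$-th roots of unity. The total space $L$ of $\mathcal{O}(-p)\to\mathbb{P}^{1}$ is the union of $(\C^{2}\setminus\{0\})/\Z_{p}$ and the zero section $E\cong\mathbb{P}^{1}$. It is covered by the two charts
$$(x,\,w)=(z_{2}/z_{1},\,z_{1}^{p}),\qquad(x',\,w')=(z_{1}/z_{2},\,z_{2}^{p}),$$
in which $E$ is given by $w=0$ and $w'=0$ respectively. The function
$$h:=e^{ps}=|w|^{2}(1+|x|^{2})^{p}=|w'|^{2}(1+|x'|^{2})^{p}$$
is smooth and proper on $L$.

\section{Proof of Theorem \ref{main}}

Fix an even integer $p\geq4$, and put
$$a:=4(p-2)>0,\qquad F(u):=u-\frac{a^{2}}{u}\,e^{(a-u)/4}.$$
The function $u\mapsto u$ solves \eqref{ode} and $u^{-1}e^{-u/4}$ solves the homogeneous equation, so $F$ solves \eqref{ode}. Moreover,
\begin{equation}\label{F}
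F(a)=0,\qquad F'(a)=2+\tfrac{a}{4}=p,\qquad\textrm{and}\qquad F'(u)>1,\quad 0<F(u)<u\quad\textrm{for $u>a$}.
\end{equation}
Choose a solution of $u'=F(u)$ with $u(0)>a$. By \eqref{F}, it is an increasing diffeomorphism $\R\to(a,\,\infty)$. Section \ref{calabi} now gives a solution $(g,\,f)$ of \eqref{soliton} on $\C^{2}\setminus\{0\}$, and it descends to $L\setminus E$. In terms of the radial coordinate $\hat{r}:=\sqrt{u}\in(\sqrt{a},\,\infty)$, it is
\begin{equation}\label{metric}
g=\frac{d\hat{r}^{2}}{V}+\hat{r}^{2}\left(V\eta^{2}+g^{T}\right),\qquad f=\frac{\hat{r}^{2}}{4},\qquad V:=\frac{F(u)}{u}=1-\frac{a^{2}}{\hat{r}^{4}}\,e^{(a-\hat{r}^{2})/4}.
\end{equation}
This is the soliton of \cite{FIK}. We first check that it closes up over $E$.

\begin{claim}\label{extend}
The pair $(g,\,f)$ extends smoothly to a complete expander on $L$. At each point of $E$, the null space of $\nabla^{2}f$ is the tangent space of $E$.
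\end{claim}

\begin{proof}
By \eqref{F}, the function $\frac{d}{du}\log h=p/F(u)$ differs from $1/(u-a)$ by a function that is smooth near $u=a$. Thus $h=(u-a)e^{G(u)}$ with $G$ smooth near $a$. The inverse function theorem gives
$$u=a+h\,U(h),\qquad\textrm{with $U$ smooth on $[0,\,\infty)$ and $U(0)>0$}.$$
Integrating in $s$, we get $P=as+Q(h)$, where $Q'=U/p$. Since $s=\log(1+|x|^{2})+\frac{1}{p}\log|w|^{2}$ and the last term is pluriharmonic off $E$, we have
$$\omega=\tfrac{i}{2}\p\bar{\p}\left(a\log(1+|x|^{2})+Q(h)\right)$$
in the first chart. This form is smooth across $w=0$, where it equals
$$\frac{i}{2}\left(\frac{a\,dx\wedge d\bar{x}}{(1+|x|^{2})^{2}}+\frac{U(0)}{p}(1+|x|^{2})^{p}\,dw\wedge d\bar{w}\right)>0.$$
The function $f=\frac{1}{4}(a+hU(h))$ is also smooth. Along $w=0$, its differential vanishes and its Hessian is $\frac{1}{2}U(0)(1+|x|^{2})^{p}|dw|^{2}$, whose null space is $TE$. The second chart is identical. Equation \eqref{soliton} holds on $E$ by continuity. Finally, $g$ is complete because $\hat{r}$ is a proper function on $L$ with $|\nabla\hat{r}|^{2}=V\leq1$.
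\end{proof}

Next, consider the antilinear Euclidean isometry
$$\tau(z_{1},\,z_{2}):=(-\bar{z}_{2},\,\bar{z}_{1}).$$
It normalises $\Z_{p}$, and $\tau^{2}=-1$ belongs to $\Z_{p}$ because $p$ is even. So $\tau$ induces an involution of $L\setminus E$. This involution interchanges the two charts by the rule $(x,\,w)\mapsto(-\bar{x},\,\bar{w})$, and therefore extends smoothly to $L$. It covers the antipodal map $[z_{1}:z_{2}]\mapsto[-\bar{z}_{2}:\bar{z}_{1}]$ of $\mathbb{P}^{1}$, so it has no fixed points. It preserves $s$ and the round metric and sends $\eta$ to $-\eta$, so it preserves $g$ and $f$ by \eqref{ansatz}.

Consequently $(g,\,f)$ descends to a complete expander on the smooth four-manifold
$$M:=L/\langle\tau\rangle,\qquad\textrm{which contains the surface}\qquad\Sigma:=E/\langle\tau\rangle\cong\mathbb{RP}^{2}.$$
The next two claims show that this expander has the required properties.

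\begin{claim}\label{cone}
The expander $(M,\,g,\,f)$ has one end, has quadratic curvature decay with derivatives, and is AC to a flat K\"ahler cone.
\end{claim}

\begin{proof}
Let $\Gamma_{p}\subset O(4)$ be the group generated by $\Z_{p}$ and $\tau$. In the coordinates $(\xi_{1},\,\xi_{2}):=(z_{1},\,\bar{z}_{2})$, its generators are the complex linear maps
$$\begin{pmatrix}e^{2\pi i/p}&0\\0&e^{-2\pi i/p}\end{pmatrix},\qquad\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
So $\Gamma_{p}$ is the binary dihedral subgroup of $SU(2)$ of order $2p$, and in particular it acts freely on $S^{3}$. The Euclidean metric $g_{0}$ and the complex structure $J_{0}$ defined by $(\xi_{1},\,\xi_{2})$ make $C_{0}:=(\R^{4}\setminus\{0\})/\Gamma_{p}$ a flat K\"ahler cone.

The coordinate $\hat{r}$ identifies $M\setminus\Sigma$ with $(\sqrt{a},\,\infty)\times S^{3}/\Gamma_{p}$, that is, with $\{r>\sqrt{a}\}\subset C_{0}$. As $\hat{r}$ is proper and $S^{3}/\Gamma_{p}$ is connected, $M$ has one end. Calling this identification $\Phi$, we read off from \eqref{metric} that
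$$\Phi^{*}g-g_{0}=(V^{-1}-1)\,dr^{2}+(V-1)\,r^{2}\eta^{2}.$$
The tensors $dr^{2}$ and $r^{2}\eta^{2}$ scale like $g_{0}$ under dilations, so their $k$-th derivatives are $O(r^{-k})$. The functions $V-1$ and $V^{-1}-1$, together with all of their derivatives, are $O(e^{-r^{2}/5})$ as $r\to\infty$. Therefore
$$|(\nabla^{g_{0}})^{k}(\Phi^{*}g-g_{0})|_{g_{0}}=O(e^{-r^{2}/5})\qquad\textrm{for all $k\geq0$},$$
and $M$ is AC with tangent cone $C_{0}$. Since $g_{0}$ is flat, it follows that $|\nabla^{k}\Rm_{g}|_{g}=O(e^{-r^{2}/5})$ for all $k$. As $d_{g}(o,\,\cdot)=O(r)$, the curvature decays quadratically with derivatives.
\end{proof}

\begin{claim}\label{nonkahler}
The expander $(M,\,g,\,f)$ is non-K\"ahler.
\end{claim}

\begin{proof}
Suppose that $g$ is K\"ahler for a complex structure $J$ on $M$. Then $g$ and $\Ric_{g}$ are $J$-invariant, and hence by \eqref{soliton}, so is $\nabla^{2}f$. Thus $J$ preserves the null space of $\nabla^{2}f$ at each point. Along $\Sigma$, this null space is $T\Sigma$ by Claim \ref{extend}. So $J$ restricts to an almost complex structure on $\Sigma\cong\mathbb{RP}^{2}$, which is impossible because $\mathbb{RP}^{2}$ is not orientable.
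\end{proof}

This proves Theorem \ref{main}.

\section{Further properties of the examples}

Nothing in this section is needed for Theorem \ref{main}.

\subsection{Proof of Corollary \ref{cor}}
The first assertion follows from Claim \ref{cone}. For the second, we use the same result as \cite{BCC}: by \cite[Theorem A and Corollary B]{CDS}, the tangent cone of a complete expanding gradient K\"ahler--Ricci soliton with quadratic curvature decay with derivatives is a K\"ahler cone whose canonical model is smooth. A K\"ahler AC expander is such a soliton after rescaling. It therefore suffices to show that no parallel orthogonal complex structure on $C_{0}$ has a smooth canonical model.

Identify $(z_{1},\,z_{2})$ with the quaternion $z_{1}+z_{2}j$, so that $\Gamma_{p}$ is generated by left multiplication by $e^{2\pi i/p}$ and by $j$. A parallel orthogonal complex structure on $C_{0}$ lifts to a constant one on $\R^{4}$ that commutes with $\Gamma_{p}$. It is given by left or right multiplication by a unit imaginary quaternion. No such quaternion commutes with both $e^{2\pi i/p}$ and $j$, so it is a right multiplication, and with respect to it $\Gamma_{p}$ lies in $SU(2)$. The apex is then a Du Val singularity. Such a singularity is canonical, so the cone is its own canonical model, and this is not smooth. \qed

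\subsection{Local K\"ahler structures}\label{local}
We show that \emph{on a connected open subset of $L\setminus E$, the only $g$-parallel orthogonal complex structures are $\pm I$.}

By \eqref{ansatz}, the tensor $\nabla^{2}f=\frac{1}{2}\mathcal{L}_{\p_{s}}g$ has eigenvalue $F(u)/(2u)$ on the plane field $\mathcal{D}=\ker ds\cap\ker\eta$ and eigenvalue $F'(u)/2$ on $\mathcal{D}^{\perp}$. These are distinct by \eqref{F}. As in Claim \ref{nonkahler}, a parallel orthogonal complex structure $J$ leaves $\nabla^{2}f$ invariant. It therefore preserves both plane fields and equals $\pm I$ on each. If the two signs were different, then $\mathcal{D}$ would be an eigenbundle of the parallel tensor $IJ$, and hence integrable. But $\mathcal{D}$ is a contact structure on each level set of $s$. So $J=\pm I$.

This has two consequences. First, $\tau$ reverses $I$ and the sets $\{\hat{r}>c\}\subset L$ are connected, so \emph{no neighbourhood of infinity in $M$ is K\"ahler}, in contrast with the theorem of \cite{Kot} for shrinking solitons. Second, $I$ and $J_{0}$ induce opposite orientations. Hence \emph{no non-empty open subset of $M$ is K\"ahler for a complex structure that induces the orientation of the K\"ahler cone $(C_{0},\,J_{0})$}.

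\end{document}
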